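\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\newtheorem{corollarys}[lemmas]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definitions}[lemmas]{Definition}
\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\Aff{\mathbb A}
\def\Oscr{\mathcal O}\def\Hscr{\mathcal H}
\def\gfr{\mathfrak g}\def\rfr{\mathfrak r}\def\pfr{\mathfrak p}
\def\kfr{\mathfrak k}\def\nfr{\mathfrak n}\def\lfr{\mathfrak l}
\def\quot{/\!\!/}
\DeclareMathOperator{\Gl}{Gl}\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\pr}{pr}

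\title{Multiplicative moment maps for arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Van den Bergh showed that the representation space of a double quiver becomes quasi-Hamiltonian once an invariant polynomial is inverted. We prove that the same is true for every symplectic representation of every complex reductive group, and we determine which maps occur as the moment map near the origin. More generally, every smooth affine Hamiltonian variety deforms algebraically to a quasi-Hamiltonian one. The only hypothesis is that the invariant form on the Lie algebra is rational, and up to a scalar this is necessary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over $\CC$. Maps and differential forms are algebraic unless we say otherwise, and reductive groups need not be connected.

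Let us first recall the example to be generalized. Let $\bar Q$ be the double of a finite quiver $Q$ and let $\alpha$ be a dimension vector. The space $\mathcal R_\alpha$ of representations $(X_a)_{a\in\bar Q}$ is a symplectic representation of $\Gl_\alpha$, with moment map $\sum_{a\in Q}[X_a,X_{a^*}]$. By the main theorem of \cite{V1} (Theorem 6.7.1 there), the ordered product
\begin{equation}\label{vdb}
\Phi=\prod_{a\in\bar Q}(1+X_aX_{a^*})^{\epsilon(a)},\qquad
\epsilon|_Q=1,\quad \epsilon|_{\bar Q-Q}=-1,
\end{equation}
is a group valued moment map on the open set where $\prod_a\det(1+X_aX_{a^*})\ne0$. Hence the multiplicative quiver varieties $\Phi^{-1}(q)\quot\Gl_\alpha$ of \cite{CBS} are Poisson \cite[Theorem 1.1]{V1}. The corresponding two-form was given in \cite{V2,Ya}.

We show that the existence of such a structure does not depend on having a quiver. Let $G$ be a reductive group with a non-degenerate invariant symmetric form $(-,-)$ on its Lie algebra $\gfr$. Except in \S\ref{sec-sharp} we assume that the form is \emph{rational}, i.e.\ that it takes rational values on the cocharacters of a maximal torus. The trace form of any faithful representation will do. If $M$ is a representation, then $M_f$ always denotes the set $\{f\neq0\}$ for an invariant polynomial $f$ with $f(0)=1$.

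\begin{theorem}\label{A}
Let $(M,\omega_0)$ be any symplectic representation of $G$, with quadratic moment map $\mu$. Then some $M_f$ carries an algebraic quasi-Hamiltonian structure $(\omega,\Phi)$ with $\omega(0)=\omega_0$ and
\begin{equation}\label{lead}
\Phi(0)=1,\qquad \log\Phi=\mu+\text{terms of degree $\ge3$}.
\end{equation}
For every central $q\in G$ the quotient $\Phi^{-1}(q)\quot G$ inherits a Poisson structure.
\end{theorem}

This covers tensors of any order, spin representations and representations of exceptional groups. It also says something about quivers. Extending $\Gl_\alpha$ by the automorphisms of $Q$ which fix $\alpha$, we get a moment map which is equivariant for all of them. The ordered product \eqref{vdb} usually is not.

Next we determine all possible moment maps. We write $\xi_M$ for the vector field defined by $\xi\in\gfr$.

\begin{theorem}\label{B}
Let $M$ be as above and let $\Phi:M_f\to G$ be an equivariant map satisfying \eqref{lead}. The following are equivalent.
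\begin{enumerate}
\item On some smaller $M_{f'}$, $\Phi$ is the moment map of an algebraic quasi-Hamiltonian structure with $\omega(0)=\omega_0$.
\item There is an invariant formal one-form $\beta$ at the origin such that $(\log\Phi,\xi)=\iota(\xi_M)\beta$ for all $\xi\in\gfr$.
\end{enumerate}
\end{theorem}

\begin{example}
By the Campbell--Hausdorff formula the logarithm of \eqref{vdb} is a series of commutators of paths, and $\tr([p,p']\xi)=\iota(\xi_M)\tr(p\,dp')$. So (2) holds, and near the origin we recover Van den Bergh's moment map property.
\end{example}

\begin{example}
For $G=\Sl_2$ the matrix $\mu^2$ is scalar, so the logarithm of
\[
\Phi=(1+\mu/2)(1-\mu/2)^{-1}
\]
is $\mu$ times an invariant series. Since $\mu$ itself has the form required in (2) (see \S\ref{sec-exact}), this $\Phi$ is a multiplicative moment map for every symplectic $\Sl_2$-module.
\end{example}

Linearity of $M$ is not needed either. In the next statement the quiver case corresponds to the factors $1+\hbar X_aX_{a^*}$.

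\begin{theorem}\label{C}
Let $(M,\omega_0,\mu)$ be a smooth irreducible affine symplectic $G$-variety with moment map. There are $f\in1+\hbar\,\CC[M]^G[\hbar]$ and, on $\mathcal M=\{f\ne0\}\subset M\times\Aff^1$, a relative two-form $\omega$ and a map $\Phi:\mathcal M\to G$ such that
\[
\omega|_{\hbar=0}=\omega_0,\qquad \Phi|_{\hbar=0}=1,\qquad \partial_\hbar\Phi|_{\hbar=0}=\mu,
\]
and such that $(\hbar\omega,\Phi)$ is a quasi-Hamiltonian structure on each fibre with $\hbar\ne0$.
\end{theorem}

A Hamiltonian action can always be restricted to a subgroup. Behind our existence results lies an algebraic way of doing this for quasi-Hamiltonian actions.

\begin{theorem}\label{D}
Let $G\to H$ be a homomorphism of reductive groups with rational forms. There are an integer $e\ge1$, a $G$-stable open neighbourhood $U$ of $1\in H$, a map $\pi:U\to G$ and a two-form $\varpi$ on $U$ with the following property. For every quasi-Hamiltonian $H$-variety $(M,\omega,\Phi)$, the pair $(e\omega+\Phi^*\varpi,\pi\circ\Phi)$ is a quasi-Hamiltonian $G$-structure on a $G$-stable open neighbourhood of $\Phi^{-1}(1)$.
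\end{theorem}

\subsection*{Relation with exponentiation}
In the analytic category these statements follow from the exponentiation of Alekseev, Malkin and Meinrenken \cite[\S3]{AMM}, which takes $\Phi=\exp\mu$. That construction is transcendental and does not produce varieties. Artin approximation does not apply to it directly, since one of the axioms is a differential equation and the algebraic Poincar\'e lemma fails.

\subsection*{Relation with other algebraic examples}
Boalch \cite{Bo1,Bo2} extended Van den Bergh's construction to a Levi subgroup acting on the sum of two opposite nilradicals, and thereby to coloured quivers. A non-commutative version is studied in \cite{FF}. Fairon \cite{Fa} deformed the quiver structure while keeping $\Phi$, and Arthamonov and Fairon \cite{AF} treat orthogonal and symplectic groups by means of algebras with involution. These constructions apply to special representations. We know of no earlier result for an arbitrary pair $(G,M)$. In another direction, the singularities of multiplicative quiver varieties are described in \cite{KS}.

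\subsection*{A note on the method and its limits}
The two equations defining a quasi-Hamiltonian structure say that a certain class $c(\Phi)$ vanishes. The same class is defined for maps to $\Gl(E)$, where it behaves like a determinant (\S\ref{sec-class}). In \S\ref{sec-trace} we show that a few identities satisfied by $c$ suffice at the level of Lie algebras. In \S\ref{sec-K} we pass from Lie algebras to groups without completing. The theorems are deduced in \S\ref{sec-rep} and \S\ref{sec-ham}.

Unlike \cite{V1} we obtain no closed formulas for $f$ and $\omega$, and our results concern varieties rather than double brackets. A formula as simple as the one in \cite{V1}, where the quasi-Poisson bivector has degree two, cannot exist in general. For binary cubics $\Hom_{\Sl_2}(\wedge^2M,S^2M)=0$, so invariant bivectors of degree at most two are constant. Constant bivectors are not quasi-Poisson in the sense of \cite{AKM}, because the generic orbit has dimension three.

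\section{The class of an equivariant map}\label{sec-class}
\subsection{Generalities}
Let $X$ be a smooth $G$-variety. We put $\xi_X(a)(m)=\frac d{dt}a(\exp(-t\xi)m)|_{t=0}$. For an invariant two-form $\omega$ define
\[
d_G\omega=\bigl(d\omega,\ \xi\mapsto\iota(\xi_X)\omega\bigr)\in\Omega^3(X)^G\oplus(\gfr^*\otimes\Omega^1(X))^G,
\]
and let $\Hscr(X)$ be the cokernel of $d_G$. It is a complex vector space, contravariant in $X$. An ordinary moment map is an equivariant $\mu:X\to\gfr$ with $d_G\omega=(0,\xi\mapsto d(\mu,\xi))$.

Suppose given a homomorphism $G\to H$, an invariant symmetric form $b$ on the Lie algebra of $H$, and a map $g:X\to H$ which is equivariant for conjugation. With $\theta^L,\theta^R$ the Maurer--Cartan forms, put
\[
\eta(g)=\Bigl(\tfrac1{12}g^*b(\theta^L,[\theta^L,\theta^L]),\ \xi\mapsto\tfrac12g^*b(\theta^L+\theta^R,\xi)\Bigr),
\]
and let $c(g)\in\Hscr(X)$ be its class. For $H=G$ we use $b=(-,-)$. For $H=\Gl(E)$, with $E$ a representation of $G$, we use the trace form.

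\begin{definitions}[\cite{AMM}, in the form of {\cite[\S2.2]{Fa}}]
A \emph{quasi-Hamiltonian structure} on $X$ consists of an invariant two-form $\omega$ and an equivariant $\Phi:X\to G$ such that $d_G\omega=\eta(\Phi)$ and $\ker\omega\cap\ker d\Phi=0$ at every point.
\end{definitions}

We recall the standard reduction argument in the case we need.

\begin{lemmas}\label{poisson}
Assume that $X$ is affine, $d_G\omega=\eta(\Phi)$, $\omega$ is non-degenerate and $1+\Ad\Phi$ is invertible. Then $(\omega,\Phi)$ is quasi-Hamiltonian, and $\Phi^{-1}(C)\quot G$ is Poisson for every closed conjugation invariant subscheme $C\subset G$.
\end{lemmas}
\begin{proof}
The first claim is clear. For $a\in\CC[X]^G$ define $v_a$ by $\iota(v_a)\omega=da$. Then
\[
0=\omega(\xi_X,v_a)=\tfrac12\bigl((1+\Ad\Phi)\,\Phi^*\theta^L(v_a),\xi\bigr),
\]
so $d\Phi(v_a)=0$. Hence $v_a$ preserves $\omega$, which gives the Jacobi identity for $\{a,a'\}=v_a(a')$. It also preserves the ideal of $\Phi^{-1}(C)$.
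\end{proof}

\subsection{Identities}
\begin{lemmas}\label{rules}
The following hold for equivariant maps.
\begin{enumerate}
\item $c(gg')=c(g)+c(g')$ and $c(g\oplus g')=c(g)+c(g')$.
\item $c(1+ab)=c(1+ba)$ for $a:X\to\Hom(F,E)$, $b:X\to\Hom(E,F)$ with $1+ab$ invertible. If $F=\CC$ is trivial, this class is zero.
\item $c(g\otimes1_F)=(\dim F)\,c(g)$ if $F$ is self-dual.
\item $c(S^2g)-c(\wedge^2g)=4c(g)$.
\end{enumerate}
\end{lemmas}
\begin{proof}
The first formula in (1) comes from the fusion identity \cite[\S6]{AMM}
\[
\eta(gg')=\eta(g)+\eta(g')-\tfrac12d_G\,b(g^*\theta^L,g'^*\theta^R),
\]
and the second is obvious. For (2) use
\[
\begin{pmatrix}1&-a\\0&1\end{pmatrix}
\begin{pmatrix}1+ab&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
=\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&0\\0&1+ba\end{pmatrix}
\begin{pmatrix}1&-a\\0&1\end{pmatrix}.
\]
The unipotent factors have $\eta=0$, since $\xi$ is block diagonal. A scalar on the trivial representation also has $\eta=0$. (3) holds because $\tr_F\xi=0$. Finally, the trace forms of $S^2E$ and $\wedge^2E$ on $\End E$ differ by four times the trace form of $E$, which gives (4).
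\end{proof}

\begin{lemmas}\label{traceforms}
Let $H$ be reductive with rational form $b$. There are a representation $E$, an $H$-equivariant map $\gamma:H\to\Gl(E)$ with $\gamma(1)=1$, and $n\ge1$ such that
\[
c(\gamma\circ g)=n\,c(g),\qquad \tr(\log\gamma(h)\,\xi)=n\,b(\log h,\xi).
\]
\end{lemmas}
\begin{proof}
The form $b$ is a rational combination of trace forms. For connected $H$ one uses characters and the adjoint representations of the simple factors. In general one induces from $H^\circ$, which averages the trace form. If $nb$ is the combination with integer coefficients $n_j$ of the trace forms of the $\rho_j$, take $\gamma(h)=\bigoplus_j\rho_j(h)^{n_j}$.
\end{proof}

\subsection{Exact maps}\label{sec-exact}
Let $X$ be affine. We call a map $\nu:X\to\gfr^*$ \emph{exact} if $\nu(\xi)=\iota(\xi_X)\beta$ for an invariant one-form $\beta$. For equivariant $x:X\to\End E$ put $x^\flat(\xi)=\tr(x\xi)$.

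Choose a closed equivariant embedding $v:X\to V$ into a representation. By reductivity every invariant one-form is $-\langle w,dv\rangle$ for an equivariant $w:X\to V^*$. Thus
\begin{equation}\label{vw}
\text{every exact map equals $(vw)^\flat$ for some equivariant $w$.}
\end{equation}
Suppose that $\CC^*$ acts on $X$, commuting with $G$, with Euler field $\mathcal E$. If $\iota(\xi_X)\omega=d\nu(\xi)$ with $\omega$ invariant, and $\nu$ is homogeneous of degree $n\neq0$, then $\nu$ is exact:
\begin{equation}\label{euler}
\nu(\xi)=-\tfrac1n\,\iota(\xi_X)\iota(\mathcal E)\omega.
\end{equation}

\subsection{A substitute for the exponential}
From now on we fix a faithful self-dual representation $W$ of $G$ with a chosen trivial summand $\CC$. The next construction is close to the description of regular centralizers in \cite[\S2.4]{Ng}.

\begin{lemmas}\label{eps}
Let $L\subset G$ be a connected normal subgroup with Lie algebra $\lfr$. To $y\in\lfr$ and $u\in\CC[t]$ with $u(y)\in\End W$ invertible one can assign $\varepsilon(u,y)\in L$ such that:
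\begin{enumerate}
\item $\varepsilon$ is $G$-equivariant, and it is a morphism when $\deg u$ is bounded;
\item $\varepsilon$ is multiplicative in $u$ and depends only on $y$ and $u(y)$;
\item its derivative at $u=1$ in the direction $t$ is $ey$, for a fixed integer $e\ge1$.
\end{enumerate}
\end{lemmas}
\begin{proof}
Let $\pr:\End W\to\lfr$ be the orthogonal projection for the trace form. Let $T\subset L$ be a maximal torus and let $p_\lambda$ be the projections on the weight spaces of $W$. Each $\pr(p_\lambda)$ is a rational cocharacter of $T$. Choose $e$ such that all $\nu_\lambda=e\pr(p_\lambda)$ are integral, and put
\[
\varepsilon(u,y)=\exp\bigl(e\pr\log u(y)\bigr),
\]
using locally a branch of the logarithm near the spectrum of $u(y)$. For $y\in\operatorname{Lie}T$ this equals $\prod_\lambda\nu_\lambda(u(\lambda(y)))$, whatever the branch. Semi-simple elements are dense, so $\varepsilon$ is a well defined equivariant holomorphic map. The same formula shows that it is algebraic where $y$ is regular semi-simple. A rational map on a smooth variety which is holomorphic is a morphism. Properties (2) and (3) follow from the two formulas.
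\end{proof}

Write $\gfr=\mathfrak z\oplus\bigoplus_r\gfr_r$, where $\mathfrak z$ is the centre and $\gfr_r$ is the sum of the simple ideals on which the trace form of $W$ is $r$ times $(-,-)$. These ideals are $G$-stable, and each $r$ is rational. We call the corresponding connected subgroups the \emph{blocks} of $G$.

\begin{lemmas}\label{block}
Let $\Phi:X\to L$ be an equivariant map to a block, and let $\Phi_W$ be the induced map to $\Gl(W)$. Then $c(\Phi_W)$ is a rational multiple of the class of a map to $G$.
\end{lemmas}
\begin{proof}
If $\lfr=\gfr_r$ then $\eta(\Phi_W)=r\eta(\Phi)$. If $\lfr=\mathfrak z$, rationality gives a $G$-equivariant endomorphism $\sigma$ of the torus $L$ and $n\ge1$ with $(d\sigma(y),\xi)=n\tr_W(y\xi)$ for $y\in\mathfrak z$, $\xi\in\gfr$. Then $n\eta(\Phi_W)=\eta(\sigma\circ\Phi)$.
\end{proof}

\section{Traces of covariants}\label{sec-trace}
\subsection{Generalities}
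Let $X$ be a smooth affine $G$-variety and $R=\CC[X]$. For a representation $E$ put $\Lambda(E)=(R\otimes\End E)^G$. This algebra is a finite $R^G$-module. Put
\[
E_n=W^{\otimes n},\qquad T_n=\Lambda(E_n)/[\Lambda(E_n),\Lambda(E_n)].
\]
We say that $E$ has \emph{level} $\le n$ if its irreducible constituents occur in $E_n$. For given $E$ this holds for all large $n$. In that case there is the usual trace map $\Tr:\Lambda(E)\to T_n$: write $1_E=\sum_jp_ji_j$ with $G$-maps $i_j:E\to E_n$, $p_j:E_n\to E$, and put $\Tr x=\sum_ji_jxp_j$. It satisfies $\Tr(ab)=\Tr(ba)$. By Morita invariance it identifies $\Lambda(E)/[\Lambda(E),\Lambda(E)]$ with $T_n$ if $E$ contains $E_n$.

Let $T_n'\subset T_n$ be the $R^G$-submodule generated by the elements
\begin{gather}
\Tr(x\otimes1_F)-(\dim F)\Tr x\qquad(F\text{ self-dual}),\label{r1}\\
\Tr(x_{S^2})-\Tr(x_{\wedge^2})-4\Tr x,\label{r2}
\end{gather}
in which all representations involved have level $\le n$. Here $x_{S^2}$ and $x_{\wedge^2}$ are the restrictions of $x\otimes1+1\otimes x$. These are the linearizations of Lemma \ref{rules}(3),(4).

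\begin{propositions}\label{linear}
For all large $n$ the following holds. If $E$ has level $\le n$ and $x\in\Lambda(E)$ is such that $x^\flat$ is exact, then $\Tr x\in T_n'$.
\end{propositions}

The point is that the level does not have to be raised. The idea that finitely many modules of covariants suffice is familiar from \cite{SV}, although we use no results from there.

\subsection{A finiteness lemma}
The tensor product makes $T=\bigoplus_nT_n$ into a commutative graded $R^G$-algebra. Put $z=\Tr1_\CC\in T_1$. Multiplication by $z$ sends $\Tr x\in T_n$ to $\Tr x\in T_{n+1}$. With $r=\dim W$, let $\bar T$ be the quotient of $T$ by the ideal generated by
\[
\Tr1_{\wedge^iW}-\tbinom riz^i\in T_i,\qquad 1\le i\le r.
\]
The kernel of $T_n\to\bar T_n$ is spanned by elements of the form \eqref{r1}.

\begin{lemmas}\label{finite}
For $x\in\Lambda(E_n)$ the element $\Tr x-\tr(x)z^n$ is nilpotent in $\bar T$. Moreover $z:\bar T_n\to\bar T_{n+1}$ is bijective for large $n$.
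\end{lemmas}
\begin{proof}
Let $P=\CC[X\times\End W]$, graded by the degree in $h\in\End W$. The map
\[
x\mapsto\hat x=\tr(x\,h^{\otimes n})
\]
identifies $P_n^G$ with the coinvariants of $\Lambda(E_n)$ under conjugation by the symmetric group. So $\hat x\mapsto\Tr x$ is a surjective algebra map $P^G\to T$. In particular $T$ is finitely generated.

Let $h_0$ be the diagonal entry of $h$ on the chosen trivial summand. Let $I\subset P$ be the ideal generated by the $\tr\wedge^ih-\binom rih_0^i$ and by the entries of all $[h^{\otimes j},a]$ with $a\in\Lambda(E_j)$. We claim that $I^G$ maps to zero in $\bar T$. By reductivity, $I^G$ is spanned by invariant multiples of the first generators and by elements $\tr(u[h^{\otimes j},a])$ with $u\in(P_l\otimes\End E_j)^G$. Such a $u$ is the partial trace of $b(1\otimes h^{\otimes l})$ for some $b\in\Lambda(E_{j+l})$. Hence
\[
\tr(u[h^{\otimes j},a])=\tr\bigl([a\otimes1,b]\,h^{\otimes(j+l)}\bigr),
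\]
which maps to zero in $T$. This proves the claim.

At a zero of $I$ the only eigenvalue of $h$ is $h_0$. So $h^{\otimes n}-h_0^n$ is nilpotent, and it commutes with $x$. Therefore $\hat x-\tr(x)h_0^n$ vanishes there. By the Nullstellensatz a power of it lies in $I^G$, which is the first assertion.

It follows that $\bar T$ is a finite $R^G[z]$-module. The kernel and cokernel of $z$ are then finite over $R^G$, so they vanish in high degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\bar T_\infty=\bar T/(z-1)$. For large $n$ we have $\bar T_n=\bar T_\infty$. Let $A=(R\otimes\CC[G])^G$, where $G$ acts on itself by conjugation. For $x\in\Lambda(E)$ define $\chi_x\in A$ by $\chi_x(m,h)=\tr_E(x(m)h)$. By the Peter--Weyl theorem $A$ is the direct sum of the $\Lambda(E)$ with $E$ irreducible. So there is an $R^G$-linear map $\tau:A\to\bar T_\infty$ with $\tau(\chi_x)=\Tr x$ for irreducible $E$. This formula then holds for all $E$, since both sides see only the diagonal blocks of $x$. Thus $\tau$ is an algebra map.

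Let $J\subset\CC[G]$ be the ideal of $1$ and put $A^l=(R\otimes J^l)^G$. The elements of $A^1$ are the $\chi_x$ with $\tr x=0$, so $\tau(A^1)$ is a nilpotent ideal by Lemma \ref{finite}. The graded algebra $\bigoplus_lA^l$ is a ring of invariants, hence finitely generated. So any given power of $A^1$ contains $A^l$ for large $l$. We conclude that $\tau(A^l)=0$ for large $l$.

Let $\Psi:A\to A$ be induced by $h\mapsto h^2$. It acts on $A^l/A^{l+1}$ by $2^l$. Hence $\Psi-2$ is invertible on $R^G$ and on each $A^2/A^l$, and so
\[
\tau(R^G+A^2)\subset\tau((\Psi-2)A).
\]
Now let $x^\flat=(vw)^\flat$ as in \eqref{vw}. The differential of $\chi_x$ at $h=1$ is $x^\flat$, so $\chi_x-\chi_{vw}\in R^G+A^2$. Also $\tau(\chi_{vw})=\Tr(wv)\in\tau(R^G)$. Therefore $\tau(\chi_x)\in\tau((\Psi-2)A)$.

Finally, for any $y$ we have
\[
2(\Psi-2)\chi_y=\chi_{y_{S^2}}-\chi_{y_{\wedge^2}}-4\chi_y.
\]
So the $R^G$-module $\tau((\Psi-2)A)$ is generated by finitely many elements \eqref{r2}. It remains to take $n$ so large that these have level $\le n$ and $\bar T_n=\bar T_\infty$.
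\end{proof}

\section{A logarithmic criterion}\label{sec-K}
\subsection{Generalities}
This section is pure ring theory. Let $\Oscr$ be a localization of a finitely generated commutative $\CC$-algebra, and let $\rfr$ be an ideal contained in its Jacobson radical. Let $\Lambda$ be an $\Oscr$-algebra which is finite as a module. Hats denote $\rfr$-adic completions.

\begin{definitions}
A \emph{family} in $\Lambda$ consists of a finite free commutative $\Oscr$-algebra $B$ and group homomorphisms $\psi:(B\otimes_\Oscr S)^\times\to(\Lambda\otimes_\Oscr S)^\times$, natural in the commutative $\Oscr$-algebra $S$.
\end{definitions}

Fix a family and let $\dot\psi:B\to\Lambda$ be its differential at $1$, an $\Oscr$-linear map. If the coordinates of $b$ lie in a nilpotent ideal of $S$, then
\begin{equation}\label{exp}
\psi(\exp b)=\exp\dot\psi(b),
\end{equation}
because $\psi(\exp tb)$ is a polynomial one-parameter group with derivative $\dot\psi(b)$. Put
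\[
\kfr=\dot\psi(B)+[\Lambda,\Lambda].
\]

Let $\Gamma=\bigcup_n(1+M_n(\rfr\Lambda))$. Let $\Gamma_0$ be the subgroup generated by $\psi(1+\rfr B)$ and by Vaserstein's elements \cite{Va}
\[
(1+ab)(1+ba)^{-1},\qquad a\in M_n(\rfr\Lambda),\ b\in M_n(\Lambda).
\]
These include the elementary matrices in $\Gamma$ and the commutators $ugu^{-1}g^{-1}$ with $u\in\Gl_n(\Lambda)$, $g\in\Gamma$. So $\Gamma/\Gamma_0$ is abelian. By Gaussian elimination, for an ideal $I\subset\rfr$ every element of $1+M_n(I\Lambda)$ is congruent modulo $\Gamma_0$ to an element of $1+I\Lambda$. We write $[g]$ for the class of $g$ in $(\Gamma/\Gamma_0)\otimes\QQ$.

By the Campbell--Hausdorff formula,
\[
\ell:\Gamma\to\hat\Lambda/\rfr\hat\kfr,\qquad g\mapsto\textstyle\sum_i(\log g)_{ii},
\]
is a homomorphism. It kills Vaserstein's elements, and by \eqref{exp} it kills all of $\Gamma_0$.

\begin{theorems}\label{K}
If $g\in1+\rfr\Lambda$ and $\ell(g)=0$, then $[g]=0$.
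\end{theorems}

For nilpotent ideals and for complete rings, comparing $K_1$ with $\Lambda/[\Lambda,\Lambda]$ through the logarithm is a classical technique \cite{Go,Ol}. Here $\Oscr$ is not even assumed henselian.

\begin{lemmas}\label{nil}
Let $\nfr\subset\rfr\Lambda$ be a nilpotent ideal of $\Lambda$. Then $x\mapsto[\exp x]$ is additive on $\nfr$ and vanishes on $[\nfr,\Lambda]$.
\end{lemmas}
\begin{proof}
The commutator subgroup of $\exp\nfr$ is $\exp[\nfr,\nfr]$, which gives additivity. For $a\in\nfr$ and $b\in\Lambda$ put $a'=a\sum_{j\ge0}(ba)^j/(j+1)!$. Then $\exp(ab)=1+a'b$ and $\exp(ba)=1+ba'$.
\end{proof}

\subsection{The situation at a generic point}\label{sec-gen}
Let $\pfr$ be a minimal prime of $\Oscr$ which does not contain $\rfr$, and put $D=\Lambda_\pfr$. Choose $f\in\rfr-\pfr$ which annihilates the kernels of $\Oscr\to\Oscr_\pfr$ and $\Lambda\to D$. Then $f\Lambda\to D$ and $fB\to B_\pfr$ are injective, and we treat them as inclusions.

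The artinian ring $\Oscr_\pfr$ has a coefficient field $K\supset\CC$. Let $a\mapsto a_0$ be the projection onto $K$ and let $\Oscr_0\cong\Oscr/\pfr$ be the image of $\Oscr$. The non-zero ideals of $\Oscr_0$ form a basis of neighbourhoods of zero for a ring topology on $K$. Inversion is continuous, because $f_0$ is a non-zero element of the Jacobson radical of $\Oscr_0$. We give finite dimensional $K$-vector spaces the product topology. Morphisms of affine $K$-varieties are then continuous on $K$-points.

Let $\Oscr'\subset\Oscr_\pfr$ be the subring generated by $\Oscr_0$ and the image of $\Oscr$. If $\Oscr$ is a localization of $\CC[a_1,\dots,a_m]$, then $\Oscr'$ is generated over either ring by the nilpotent elements $a_i-(a_i)_0$. So it is finite over both, and $K\Oscr'=\Oscr_\pfr$.

A \emph{lattice} in a finite $\Oscr_\pfr$-module is a finitely generated $\Oscr$-submodule which spans it. Define $\Oscr_0$-lattices in the same way, using spans over $K$. An $\Oscr'$-stable lattice of either kind is also one of the other kind, and every lattice of either kind contains an $\Oscr'$-stable one. Hence the lattices form a basis of neighbourhoods of zero.

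In particular $f\Lambda$ is open in $D$, so $[g]$ is defined for $g\in\Gl_n(D)$ near $1$. For fixed $u\in\Gl_n(D)$ we have
\begin{equation}\label{conj}
[ugu^{-1}]=[g]\qquad\text{for $g$ near $1$.}
\end{equation}
Indeed, choose $s\in\Oscr-\pfr$ with $su,su^{-1}\in M_n(f\Lambda)$. For $g=1+s^2x$ with $x\in M_n(f\Lambda)$, take $a=sux$ and $b=su^{-1}$ in Vaserstein's relation.

Write $D=D_0\oplus N$, with $N$ the radical and $D_0$ a semi-simple $K$-subalgebra with centre $Z$. We regard unit groups of finite $K$-algebras as algebraic groups over $K$. With $\Nrd$ the reduced norm, there is a homomorphism
\[
\nu:D^\times\to Z^\times\times N/[N,D],\qquad g_0\exp y\mapsto(\Nrd g_0,\bar y)\quad(g_0\in D_0^\times,\ y\in N).
\]

\begin{lemmas}\label{kernel}
If $g\in\ker\nu$ is near $1$, then $[g]=0$.
\end{lemmas}
\begin{proof}
Both $g_0$ and $\exp y$ are near $1$. The set $\nfr=N\cap f\Lambda$ is a nilpotent ideal of $\Lambda$, and $[\nfr,\Lambda]$ is a lattice in $[N,D]$. So $[\exp y]=0$ by Lemma \ref{nil}.

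For $g_0$ we may treat the simple factors of $D_0$ one at a time. Let $D_1$ be such a factor, of dimension $r^2$ over its centre $Z_1$. By the Skolem--Noether theorem, the diagonal embedding of $D_1$ in $M_{r^2}(D_1)$ is conjugate to the regular representation $\lambda:D_1\to M_{r^2}(Z_1)$. By \eqref{conj} we get $r^2[g_0]=[\lambda(g_0)]$. The Gauss factors of $\lambda(g_0)$ are near $1$, so
\[
[\lambda(g_0)]=[\det\lambda(g_0)]=[\Nrd(g_0)^r]=0.\qedhere
\]
\end{proof}

Evaluating the family on the algebras $\Oscr_\pfr\otimes_KS$ gives a homomorphism of algebraic groups $\psi:B_\pfr^\times\to D^\times$. Let $C$ be the image of $\nu\psi$, and let $H=\nu^{-1}(C)$. Since $\nu$ has commutative target, $\operatorname{Lie}H$ contains $\kfr_\pfr$.

\begin{lemmas}\label{inH}
If $g\in1+f\Lambda$ is near $1$ and $\ell(g)=0$, then $g\in H(K)$.
\end{lemmas}
\begin{proof}
As $f-f_0$ is nilpotent, some power $s$ of $f$ lies in $f_0\Oscr'$. We assume $g\in1+s\Lambda$. Fix $n\ge1$, and write $\log_n$, $\exp_n$ for the series truncated before degree $n$. By faithful flatness of $\hat\Oscr$,
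\[
\log_ng\in(\hat\kfr+s^n\hat\Lambda)\cap\Lambda=\kfr+s^n\Lambda.
\]
So there is $x\in\kfr\cap s\Lambda$ with $g\equiv\exp_nx$ modulo $s^n\Lambda$.

Let $p$ be a polynomial function on $D$ which vanishes on $H$. Expand $p(1+y)$ in multilinear forms. Their values on the ring $\Lambda'=\Oscr'\Lambda\subset D$ generate a finite $\Oscr_0$-module $L\subset K$, independent of $n$. Since $s\Lambda\subset f_0\Lambda'$, we have $p(g)\equiv p(\exp_nx)$ modulo $f_0^nL$, and the coefficient of $t^j$ in the polynomial $p(\exp_ntx)$ lies in $f_0^jL$. This coefficient vanishes for $j<n$, because $x\in\operatorname{Lie}H$. Hence $p(g)\in f_0^nL$ for every $n$, and $p(g)=0$ by Krull's intersection theorem.
\end{proof}

\subsection{Proof of Theorem \ref{K}}
If $\rfr$ is nilpotent, then $\log g\in\dot\psi(\rfr B)+[\rfr\Lambda,\Lambda]$, and the result follows from \eqref{exp} and Lemma \ref{nil}. Otherwise there is a prime $\pfr$ as in \S\ref{sec-gen}.

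First let $g$ be near $1$ in $1+f\Lambda$. The map $\nu\psi:B_\pfr^\times\to C$ is a surjection of connected commutative linear algebraic groups in characteristic zero. Each of these is the product of a torus and a vector group. So there are a homomorphism $\sigma:C\to B_\pfr^\times$ and $e\ge1$ such that $\nu\psi\sigma$ is the $e$-th power map. By Lemma \ref{inH} we may form $u=\sigma\nu(g)$. By continuity $u\in1+fB$, and $g^e\psi(u)^{-1}$ is an element of $\ker\nu$ near $1$. By naturality, $\psi(u)$ is the same element of $1+f\Lambda$ whether computed over $\Oscr$ or over $\Oscr_\pfr$. Lemma \ref{kernel} now gives
\[
e[g]=[\psi(u)]=0.
\]
Thus there is a non-zero ideal $I\subset f\Oscr$ such that the theorem holds for $g\in1+I\Lambda$.

By noetherian induction we may assume the theorem over $\Oscr/I$. So for general $g$ with $\ell(g)=0$, a power of $g$ is congruent modulo $I$ to a product of generators of $\Gamma_0$ and their inverses. These lift to $\Oscr$. Hence this power is congruent modulo $\Gamma_0$ to some $g'\in1+I\Lambda$. We have $\ell(g')=0$, so $[g']=0$ and $[g]=0$.\qed

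\section{Representations}\label{sec-rep}
\subsection{Germs of equivariant maps}
For a representation $M$ of $G$ put $\Hscr_0=\varinjlim_f\Hscr(M_f)$.

\begin{theorems}\label{germ}
Let $E$ be a representation and let $g:M_f\to\Gl(E)$ be equivariant with $g(0)=1$.
\begin{enumerate}
\item If all homogeneous components of $(\log g)^\flat$ are exact, then $c(g)=0$ in $\Hscr_0$.
\item In any case there are $e\ge1$ and an equivariant $\pi:M_{f'}\to G$ with $\pi(0)=1$ and $c(\pi)=e\,c(g)$ in $\Hscr_0$. Its differential at the origin satisfies
\[
(d_0\pi(m),\xi)=e\tr(d_0g(m)\,\xi).
\]
\end{enumerate}
\end{theorems}
\begin{proof}
Put $X=M\times\Aff^1$, with coordinate $\hbar$ on the second factor, and $R=\CC[X]$. Let $\Oscr$ be the localization of $R^G$ at $1+\hbar R^G$, and let $\rfr=\hbar\Oscr$. Let $\Hscr$ be the direct limit of the $\Hscr(\{s\ne0\})$ over $s\in1+\hbar R^G$. Put $\tilde g(m,\hbar)=g(\hbar m)$.

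It suffices to prove the two relations for $\tilde g$ in $\Hscr$. Indeed, each of them then holds on some $\{s\ne0\}$. We choose $\hbar_0\neq0$ with $s(0,\hbar_0)\ne0$ and pull back along $m\mapsto(m/\hbar_0,\hbar_0)$.

(1) Choose $n$ as in Proposition \ref{linear} such that $E$ and $W$ have level $\le n$. The module $T'_n$ is generated by finitely many elements \eqref{r1}, \eqref{r2}. For each of them, built from a covariant $x$, let $B_j$ be the quotient of $R^G[t]$ by the characteristic polynomial of $x$. To a unit $u$ of $B_j$ assign, respectively,
\[
(u(x)\otimes1_F)\oplus u(x)^{-\dim F}\qquad\text{or}\qquad
S^2u(x)\oplus(\wedge^2u(x))^{-1}\oplus u(x)^{-4}.
\]
This is an automorphism $\psi_j(u)$ of a representation $F_j$ of level $\le n$. The formulas make sense for the universal unit, whose coefficients are indeterminates, and they are multiplicative in $u$. So they define families. The trace of $\dot\psi_j(t)$ is the given generator, and $c(\psi_j(u))=0$ for all units $u$ of $B_j\otimes_{R^G}\Oscr$, by Lemma \ref{rules}.

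Put
\[
\Lambda=\Oscr\otimes_{R^G}\Lambda\Bigl(E\oplus E_n\oplus\bigoplus_jF_j\Bigr),\qquad B=\Oscr\otimes_{R^G}\prod_jB_j,\qquad\psi=1\oplus1\oplus\bigoplus_j\psi_j.
\]
Extending $\tilde g$ by the identity, we view it in $1+\rfr\Lambda$. Any covariant whose trace lies in $T'_n$ belongs to $\kfr$. Now $\log\tilde g=\sum_{k\ge1}\hbar^kx_k$, where the $x_k$ are the homogeneous components of $\log g$. By Proposition \ref{linear} they lie in $\kfr$, so $\ell(\tilde g)=0$. By Lemma \ref{rules}, $c$ is a homomorphism $\Gamma\to\Hscr$ which kills $\Gamma_0$. As $\Hscr$ is torsion free, Theorem \ref{K} gives $c(\tilde g)=0$.

(2) Let $\Hscr_G\subset\Hscr$ be the $\QQ$-span of the classes of equivariant maps to $G$. By Lemma \ref{rules}(1), each element of $\Hscr_G$ has a positive multiple which is itself such a class.

We enlarge the family used in (1). Choose finitely many generators $y$ of the $R^G$-module $(R\otimes\gfr)^G$, each with values in the Lie algebra of one block. For each of them add the family $u\mapsto\varepsilon(u,y)_W$ of Lemma \ref{eps}, defined on the quotient of $R^G[t]$ by the characteristic polynomial of $y_W$. By Lemma \ref{block}, $c$ now maps $\Gamma_0$ into $\Hscr_G$.

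The trace form of $W$ is non-degenerate on $\gfr$. So for any covariant $x$ of level $\le n$ there is $y\in(R\otimes\gfr)^G$ with $(x\oplus(-y_W))^\flat=0$. By Proposition \ref{linear}, $\Tr x-\Tr y_W\in T'_n$. Together with Lemma \ref{eps}(3) this shows that $\kfr=\Lambda$ for the enlarged family. Hence $\ell=0$, and Theorem \ref{K} shows that $c(\tilde g)$ vanishes in the $\QQ$-vector space $\Hscr/\Hscr_G$.

We have obtained $\pi$ with $\eta(\pi)=e\,\eta(g)+d_G\varpi$ near the origin, for some $\varpi$. By equivariance $\pi(0)$ is central, and dividing by it does not change $\eta(\pi)$. The formula for $d_0\pi$ is the second component of this equation at the origin, where $\xi_M$ vanishes.
\end{proof}

The case $M=\End E$, $g(x)=1+x$ is worth stating separately.

\begin{corollarys}\label{univ}
For each representation $E$ there are $e\ge1$ and, on some $(\End E)_f$, an equivariant map $\pi_E$ to $G$ and an invariant two-form $\varpi_E$ such that
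\[
\eta(\pi_E)=e\,\eta(1+x)+d_G\varpi_E,\qquad\pi_E(0)=1,\qquad(d_0\pi_E(x),\xi)=e\,x^\flat(\xi).
\]
\end{corollarys}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}
We begin with a remark. Suppose that $\Phi$ satisfies \eqref{lead} and that $\eta(\Phi)=d_G\omega$ on some $M_f$. Comparing linear terms gives $\iota(\xi_M)\omega(0)=d(\mu,\xi)$. So the constant form $\omega_0-\omega(0)$ is killed by $d_G$, and after adding it we have $\omega(0)=\omega_0$. On a smaller $M_f$ the hypotheses of Lemma \ref{poisson} then hold. Thus in both theorems it is enough to show $c(\Phi)=0$ in $\Hscr_0$.

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{euler} and \eqref{vw} we have $(\mu,-)=(vw)^\flat$, where $v:M\to M$ is the identity and $w:M\to M^*$ is linear. Apply Corollary \ref{univ} with $E=M$ and put
\[
\Phi=\pi_M(vw/e).
\]
Then \eqref{lead} holds, and $c(\Phi)=e\,c(1+vw/e)=0$ by Lemma \ref{rules}(2).
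\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (2). Take $\gamma$ and $n$ as in Lemma \ref{traceforms} for $H=G$, and put $g=\gamma\circ\Phi$. Then $(\log g)^\flat=n(\log\Phi,-)$ has exact components. By Theorem \ref{germ}(1), $n\,c(\Phi)=c(g)=0$.

Conversely assume (1) and put $x=\log\Phi$. We use the two-form of \cite[\S3]{AMM},
\[
\varpi=\tfrac12\Bigl(\frac{\sinh\ad x-\ad x}{(\ad x)^2}\,dx,\ dx\Bigr),
\]
as a formal series. We have $\iota(\xi_M)dx=[x,\xi]$ and $\frac12\Phi^*(\theta^L+\theta^R)=\frac{\sinh\ad x}{\ad x}\,dx$. Hence $\iota(\xi_M)(\omega-\varpi)=d(x,\xi)$. Applying \eqref{euler} to each homogeneous component gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{D}}
Take $E$ and $\gamma$ as in Lemma \ref{traceforms}, and put $\pi(h)=\pi_E(\gamma(h)-1)$. On a $G$-stable neighbourhood $U$ of $1$ we obtain
\[
\eta(\pi)=e\,\eta(\mathrm{id}_H)+d_G\varpi
\]
for some $e\geq1$ and $\varpi$. So $\omega'=e\omega+\Phi^*\varpi$ satisfies $d_G\omega'=\eta(\pi\circ\Phi)$ on $\Phi^{-1}(U)$. It remains to see that $\omega'$ is non-degenerate at the points of $\Phi^{-1}(1)$.

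At such a point $\iota(\zeta_M)\omega=b(d\Phi,\zeta)$ for $\zeta\in\operatorname{Lie}H$, where $b$ is the form of $H$. So $\ker\omega\subset\ker d\Phi$, and therefore $\ker\omega=0$. Let $v\in\ker\omega'$. Then
\[
e\,\iota(v)\omega=-\varpi(d\Phi(v),d\Phi(-))=b(d\Phi,\zeta)
\]
for some $\zeta$, so that $ev=\zeta_M$. By equivariance $d\Phi(\zeta_M)=0$ where $\Phi=1$. Hence $\iota(v)\omega=0$ and $v=0$.\qed

\section{Hamiltonian varieties}\label{sec-ham}
\subsection{The shape of a moment map}
Let $(M,\omega_0,\mu)$ be as in Theorem \ref{C}. Now $\mu$ need not be exact, as coadjoint orbits show. The discrepancy is accounted for by idempotents.

Let $p:M\to\End E$ be equivariant with $p^2=p$. Then $dp$ is off-diagonal with respect to $p$, and $\iota(\xi_M)dp=[p,\xi]$. From this one computes, for a scalar $u\ne0$,
\begin{equation}\label{idem}
\begin{split}
d_G\tr(p\,dp\,dp)&=(0,\ d\,p^\flat),\\
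\eta(1+(u-1)p)&=\tfrac12(u-u^{-1})\,(0,\ d\,p^\flat).
\end{split}
\end{equation}

\begin{propositions}\label{shape}
There are finitely many equivariant idempotents $p_j$ and scalars $r_j\in\CC$ such that $(\mu,-)-\sum_jr_jp_j^\flat$ is exact.
\end{propositions}
\begin{proof}
We first match the restrictions to stabilizers. Choose a free open subset $U$ of a representation, with complement of high codimension, such that $Y=(M\times U)/G$ is smooth and quasi-projective. Then $H^2(Y)=H^2_G(M)$ and $\operatorname{Pic}Y=\operatorname{Pic}^GM$; see \cite{EG}. In the Cartan model, the pair $(\omega_0,\mu)$ defines a class $\kappa\in H^2(Y,\CC)$.

For $m\in M$ with closed orbit consider the restriction map
\[
H^2(Y,\QQ)\to H^2(U/G_m,\QQ)=\Hom(G_m,\CC^*)\otimes\QQ.
\]
Up to a universal constant, it sends $\kappa$ to $(\mu(m),-)|_{\gfr_m}$. It is a morphism of mixed Hodge structures whose target has type $(1,1)$. So the quotient $V$ of $H^2(Y,\QQ)$ by the intersection of the kernels of all these maps has type $(1,1)$.

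Let $\bar Y$ be a smooth projective compactification. The image of $H^2(\bar Y)$ in $H^2(Y)$ is $W_2$, and morphisms are strict \cite{De}. So $H^2(\bar Y,\QQ)\to V$ is onto. Polarizable Hodge structures are semi-simple, so by the Lefschetz $(1,1)$-theorem $V$ is spanned by Chern classes of equivariant line bundles on $M$. As $M$ is affine, each of these bundles is the image of an equivariant idempotent. We may therefore choose $p_j,r_j$ such that
\[
\nu=(\mu,-)-\sum_jr_jp_j^\flat
\]
satisfies $\nu(m)|_{\gfr_m}=0$ whenever $Gm$ is closed. By \eqref{idem} there is an invariant two-form $\omega'$ with $\iota(\xi_M)\omega'=d\nu(\xi)$.

Exactness of $\nu$ means that its class vanishes in a finite $\CC[M]^G$-module. This may be checked after completing at each closed point of $M\quot G$. By Luna's slice theorem \cite{Lu} we may thus replace $M$ by the normal bundle $G\times^{G_m}S$ of a closed orbit $Gm$, and $\nu,\omega'$ by series in the fibre coordinates. The components of $\nu$ of positive degree are exact by \eqref{euler}. The component of degree zero is given by $\nu(m)\in(\gfr/\gfr_m)^{*G_m}$, so it comes from an invariant one-form on $G/G_m$.
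\end{proof}

\subsection{Proof of Theorem \ref{C}}
By Proposition \ref{shape} and \eqref{vw} we have $(\mu,-)=x^\flat$ for a covariant
\[
x=vw\oplus\bigoplus_jr_jp_j:M\to\End E.
\]
With $e$ and $\pi_E$ as in Corollary \ref{univ}, put $\Phi=\pi_E(\hbar x/e)$. This is defined where some $f\in1+\hbar\,\CC[M]^G[\hbar]$ does not vanish, and $\Phi=1+\hbar\mu+O(\hbar^2)$. Below we multiply $f$ by further elements of this kind as needed.

By Lemma \ref{rules}(2) and \eqref{idem}, the relative form $\eta(1+\hbar x/e)$ is $d_G$ of an invariant relative two-form. Hence $\eta(\Phi)=d_G\tilde\omega$ for an invariant relative two-form $\tilde\omega$. Now
\[
\eta(\Phi)=\hbar\,d_G\omega_0+O(\hbar^2).
\]
So if $\tilde\omega=\omega^{(0)}+\hbar\omega^{(1)}+O(\hbar^2)$, then $d_G$ kills both $\omega^{(0)}$ and $\omega^{(1)}-\omega_0$. Subtracting $\omega^{(0)}+\hbar(\omega^{(1)}-\omega_0)$, we get $\tilde\omega=\hbar\omega$ with $\omega|_{\hbar=0}=\omega_0$. The ratio of the top powers of $\omega$ and $\omega_0$ is an invariant function which equals $1$ at $\hbar=0$. After inverting it, $\omega$ is non-degenerate on every fibre.\qed

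\section{Necessity of the rationality hypothesis}\label{sec-sharp}
\subsection{Statement and proof}
Rescaling the form is harmless. If $(\omega,\Phi)$ satisfies Theorem \ref{A} for $(-,-)$, then the pullback of $(\kappa\omega,\Phi)$ under $m\mapsto\kappa^{-1/2}m$ satisfies it for $\kappa(-,-)$. No further weakening is possible, whereas analytically every form is allowed.

\begin{propositions}
Let $(-,-)$ be any non-degenerate invariant symmetric form on $\gfr$. The conclusion of Theorem \ref{A} holds for all $M$ if and only if $(-,-)$ is a scalar multiple of a rational form.
\end{propositions}
\begin{proof}
It remains to prove ``only if''. We may assume that a maximal torus $T$ has rank at least two. Let $\lambda\neq0$ be a character of $T$ which is not proportional to a root, and define $\lambda^\vee\in\operatorname{Lie}T$ by $(\lambda^\vee,-)=\lambda$. Choose a representation $V$ with a vector $v$ of weight $\lambda$, and $w\in V^*$ of weight $-\lambda$ with $\langle w,v\rangle=1$. Put $M=V\oplus V^*$ and $\varphi(t)=\Phi(tv,tw)$.

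The torus $(\ker\lambda)^\circ$ fixes the line through $(v,w)$, and its centralizer in $G^\circ$ is $T$. So $\varphi$ is a rational map $\mathbb P^1\dashrightarrow T$. It is not constant, since $\mu(v,w)\ne0$. For $\xi\in\operatorname{Lie}\ker\lambda$ the field $\xi_M$ vanishes along the line, so the moment map equation gives $(\varphi^{-1}d\varphi,\xi)=0$. Thus $\varphi^{-1}d\varphi$ takes values in $\CC\lambda^\vee$. Its residue at a zero of a coordinate of $\varphi$ is a non-zero cocharacter. Hence $\lambda^\vee$ is proportional to a cocharacter.

Choose linearly independent characters $\lambda_1,\dots,\lambda_r$, where $r=\dim T$, such that neither they nor their sum are proportional to a root. Then $\lambda_i^\vee=c_iu_i$ with $c_i\in\CC^*$ and linearly independent cocharacters $u_i$. Since $\sum_ic_iu_i$ is also proportional to a cocharacter, all $c_i/c_1$ are rational. So $c_1(-,-)$ is rational.
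\end{proof}

\end{document}
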